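# Gel'fand–Tsetlin representations of $U'_q({\rm so}_n)$ at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The representations of the nonstandard algebra $U'_q({\rm so}_n)$ with integral or half-integral signatures are known to be irreducible when $q$ is not a root of unity. For every $n\ge3$, every signature and every root of unity $q\ne\pm1$, of odd or even order, a necessary and sufficient condition for irreducibility is given: the signature must be restricted, and an explicit finite sum of Weyl dimensions must vanish. The proof constructs an integral basis labelled by Gel'fand–Tsetlin schemes and finds the order of vanishing of its Gram determinant.

## 1. Introduction

When the parameter of a Drinfeld–Jimbo algebra becomes a root of unity, many irreducible representations become reducible. Two classical results tell which ones do: Jantzen's sum formula [1],[2] and Lusztig's theorem on restricted highest weights [3]. Both rely on a Cartan torus and a triangular decomposition. The *nonstandard* deformation $U'_q({\rm so}_n)$ of Gavrilik and Klimyk [4] comes with neither. It has instead the chain $U'_q({\rm so}_n)\supset U'_q({\rm so}_{n-1})\supset\cdots$, and its representations are written in Gel'fand–Tsetlin (GT) bases.

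Gavrilik and Iorgov [5] proved that, for $q$ not a root of unity, the GT formulas define an irreducible representation $T_\lambda$ for each integral or half-integral signature $\lambda$. For such $q$ the classification was completed in [6], highest weight theories were given in [7],[8], and based modules were studied in [9].

Less is known at roots of unity. The case $n=3$ was classified in [10], and cyclic representations for all $n$ were built in [11]. Wenzl [7] specialized the modules $T_\lambda$ and classified representations by self-adjoint operators. For odd order, Bao and Sale [12] constructed a Frobenius morphism, and Song and Zhang [13] found the centre and the maximal dimension of irreducible representations. To our knowledge, none of these works decides, for general $n$, which $T_\lambda$ remain irreducible.

This paper settles that question for all roots of unity $q\neq\pm1$. At odd order the answer has the Drinfeld–Jimbo form. At even order, either the integral or the half-integral signatures obey a different rule.

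Several tools are borrowed. The tensor model uses the coideal property [14] and the exterior powers of quantum Howe duality [15]. The functions $f_m$ below are variants of the $\imath$divided powers [16], and the operators $g_i$ implement a known braid action [17]. The triangular basis and the recursion for its determinant follow the pattern of [18],[19]. Root operators such as those in (22) occur in [8]. The use of derivations obtained from central elements goes back to [20].

## 2. The algebras $U'_v({\rm so}_n)$ and their generic representations

The algebra $U_n=U'_v({\rm so}_n)$ has generators $B_1,\dots,B_{n-1}$ and relations
$$B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\quad(|i-j|=1),\qquad B_iB_j=B_jB_i\quad(|i-j|>1).\tag{1}$$
The generators of [5] are $I_{i+1,i}={\rm i}B_i$. We write
$$[m]=\frac{v^m-v^{-m}}{v-v^{-1}},\qquad \{m\}=v^m+v^{-m},\qquad [a;b]=[a+b][a-b].$$
From now on $v=t^2$, where $t>1$ is a fixed real transcendental number. Put $k=\lfloor n/2\rfloor$, $k'=\lfloor (n-1)/2\rfloor$ and $\eta=(-1)^{n-1}$.

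A *signature* is a dominant weight $\lambda=(\lambda_1,\dots,\lambda_k)$ of ${\rm so}_n$. Its components lie in $\Omega=\lambda_1+\mathbb Z$, which is $\mathbb Z$ or $\frac12+\mathbb Z$. Its *coordinates* are $l_i=\lambda_i+\frac n2-i$, so that $l=\lambda+\rho$. The coordinates of a signature $\mu$ of $U_{n-1}$ are always denoted by $x_j$. We write $\mu\prec\lambda$ if the $\mu_j$ lie in $\Omega$ and $l_1>x_1>l_2>x_2>\cdots$, the last term being taken in absolute value.

By [5], $T_\lambda$ has an orthonormal basis labelled by the schemes $\xi=(\lambda\succ{\bf m}_{n-1}\succ\dots\succ{\bf m}_2)$, and it restricts to $\bigoplus_{\mu\prec\lambda}T_\mu$. Let $l,x,l'$ be the coordinates of the first three rows. After the basis vectors are multiplied by powers of $\rm i$, the formulas of [5] read
$$B_{n-1}|x\rangle=\sum_j a_j(x)|x+\epsilon_j\rangle+\sum_j a_j(x-\epsilon_j)|x-\epsilon_j\rangle+C(x)|x\rangle,\tag{2}$$
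$$a_j(x)=\left|\frac{\prod_i[l_i;x_j+\frac12]\prod_i[l'_i;x_j+\frac12]}{\delta(x_j)\delta(x_j+1)\chi(x_j+\frac12)^2Q_j(x_j)Q_j(x_j+1)}\right|^{1/2},\qquad Q_j(y)=\prod_{i\ne j}[y;x_i].\tag{3}$$
For odd $n$ we have $\delta(y)=\{y\}$, $\chi=1$ and $C=0$. For even $n$ we have $\delta(y)=[2y]$, $\chi(y)=[y]$ and $C=\prod[l_i]\prod[l'_i]/\prod[x_j;\frac12]$, with $C=0$ if $l_k=0$.

We use two further known facts.

**(I)** Every finite dimensional irreducible representation in which $B_1$ has real spectrum is one of the $T_\lambda$ [6].

**(II)** In $T_\lambda$ we have $B_i=[H_i]$, where $H_i$ is diagonalizable with spectrum in $\Omega$. Call $n-1,n-3,\dots$ the *Cartan indices*, and call a joint eigenvalue of $(H_{n-1},H_{n-3},\dots)$ a *weight*. The weights of $T_\lambda$, with multiplicities, are those of the ${\rm so}_n$-module of highest weight $\lambda$ [7],[8].

Put $|\nu|=(|\nu_1|,\dots,|\nu_k|)$, and compare vectors lexicographically. If $\nu\ne\lambda$ is a weight of $T_\lambda$, the first nonzero component of $\lambda-\nu$ is positive and is among the first $k'$. By Weyl symmetry, $|\nu|\le|\lambda|$ as well. Together with (I), this gives:

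**(III)** Suppose that the $B_i$ act by real symmetric matrices, and that no weight exceeds $\lambda$ when the first $k'$ components are compared. Then every nonzero vector of weight $\lambda$ generates a copy of $T_\lambda$.

By (1), $B_{i\pm1}$ changes the eigenvalue of $H_i$ by $\pm1$. For a function $f$ on $\Omega$ put
$$f^{(0)}(m)=\frac{f(m+1)+f(m-1)}2,\qquad f^{(1)}(m)=\frac{f(m+1)-f(m-1)}{2\{m\}}.$$
Since $2[m\pm1]-[2][m]=\pm\{m\}$, every operator $Y$ that changes $H_i$ by $\pm1$ satisfies
$$f(H_i)Y=Yf^{(0)}(H_i)+(2B_iY-[2]YB_i)f^{(1)}(H_i).\tag{4}$$

*Remark.* Because of the absolute value, (3) is used only for real $v$. The passage to a root of unity is made in a basis where the matrix elements are rational in $t$.

## 3. Representations at roots of unity

Let $q\ne\pm1$ be a root of unity, let $e\geq 2$ be the order of $q^2$, and fix $t_0$ with $t_0^2=q$. Let $\mathcal O\subset\mathbb C$ consist of the values at $t$ of rational functions with algebraic coefficients that are regular at $t_0$. It is a discrete valuation ring with uniformizer $\varpi=t-t_0$. We write $\rm ord$ for the valuation, $\equiv$ for congruence modulo $\varpi$, and $\sim$ for equality up to a unit. A vector of a lattice is *primitive* if it is nonzero modulo $\varpi$.

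An *integral form* of $T_\lambda$ is the $\mathcal O$-span of a basis in which the $B_i$ have entries in $\mathcal O$. Replacing $t$ by $t_0$ gives its *reduction* $T_\lambda(q)$, a complex representation of $U'_q({\rm so}_n)$. The traces of words in the $B_i$ do not depend on the basis, so neither do the composition factors of $T_\lambda(q)$.

Call $(q,\lambda)$ *singular* if $q$ has order $2e$ and $2\lambda_1-e$ is even, and *regular* otherwise. Let $m\in\Omega$. In the regular case $\{m\}$ is a unit. In the singular case ${\rm ord}\{m\}$ is $1$ if $2m$ is an odd multiple of $e$, and $0$ otherwise. For an integer $a\ge1$, ${\rm ord}[a]$ is $1$ if $e\mid a$, and $0$ otherwise.

Call $\lambda$ *restricted* if $\lambda_a-\lambda_{a+1}<e$ for all $a<k'$ and, in addition:

| | $n$ odd | $n$ even |
|---|---|---|
| regular | $2\lambda_k<e$ | $\lambda_{k-1}+\lvert\lambda_k\rvert<e$ |
| singular | $\lambda_k<e$ | $\lambda_{k-1}-\lvert\lambda_k\rvert<e$ and $\lambda_{k-1}+\lvert\lambda_k\rvert<2e$ |

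Let $\Phi_n$ be the root system of ${\rm so}_n$, and let $d(l)=\prod_{\alpha>0}(l,\alpha)/(\rho,\alpha)$ be Weyl's dimension polynomial. For an integer $a\ge1$ put
$$S_a(l)=\sum_{\alpha\in\Phi_n,\ (l,\alpha^\vee)>a}d(l-a\alpha),\qquad S'_a(l)=\sum_{\gamma\in\{\pm\epsilon_i\},\ 2(l,\gamma)>a}d(l-a\gamma).\tag{5}$$
Let $r_\lambda=0$ for odd $n$. For even $n$, let $r_\lambda$ be the number of positive odd $j$ with $je<2|\lambda_k|$. Define the finite sum
$$J(\lambda)=\begin{cases}-\sum_{j\ge1}S_{je}(l)&\text{(regular case)},\\[1mm] -\sum_{j\ge1}S_{je}(l)+\sum_{j\ge1\ {\rm odd}}S'_{je}(l)-r_\lambda d(l)&\text{(singular case)}.\end{cases}\tag{6}$$

**Proposition.** *Let $n\ge3$, let $q\ne\pm1$ be any root of unity, and let $\lambda$ be any signature.*

*(a) $T_\lambda$ has an integral form with an $\mathcal O$-valued symmetric bilinear form, nonzero modulo $\varpi$, for which the $B_i$ are symmetric and whose Gram determinant has order $J(\lambda)$.*

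*(b) If $\lambda$ is restricted, the quotient $L$ of its reduction by the radical of the form is an irreducible representation of $U'_q({\rm so}_n)$.*

*(c) $T_\lambda(q)$ is irreducible if and only if $\lambda$ is restricted and $J(\lambda)=0$.*

*Proof.* We first prove (a), treating both cases together. Parts (b) and (c) are then proved separately in the regular and singular cases.

### *The highest vector in the GT basis*

The signature $\lambda'=(\lambda_2,\dots,\lambda_k)$ of $U_{n-2}$ has coordinates $l_2,\dots,l_k$, and $\lambda'\prec\mu$ for every $\mu\prec\lambda$. Let $|x\rangle$ be the unit highest vector of $T_{\lambda'}$, placed in the component with rows $\lambda,\mu,\lambda'$. We claim that $\sum_x\psi(x)|x\rangle$ has weight $\lambda$, where $\psi>0$ and
$$\psi(x)^2=\frac{\prod_j\delta(x_j)\prod_{i<j}[x_i;x_j]}{\prod_j[l_1+x_j-\frac12]!\,[l_1-x_j-\frac12]!}.\tag{7}$$
Put
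$$\theta_j(y)=\frac{[l_1-y-\frac12]\prod_{i\ge2}[y+\frac12;l_i]}{\delta(y)\chi(y+\frac12)Q_j(y)},$$
cancelling $\chi$ against the numerator if $l_k=0$. Then (3) gives
$$a_j(x)\psi(x+\epsilon_j)=\theta_j(x_j)\psi(x),\qquad a_j(x-\epsilon_j)\psi(x-\epsilon_j)=\theta_j(-x_j)\psi(x).$$
The signs agree because, at $y=\pm x_j$, the product over $i\geq 2$ (if nonzero) and $Q_j$ both have sign $(-1)^{j-1}$. The right sides vanish when $x\pm\epsilon_j$ violates betweenness.

The claim thus reduces to $\sum_j(\theta_j(x_j)+\theta_j(-x_j))+C(x)=[\lambda_1]$. This is a case of
$$\sum_{i=1}^N\frac{\prod_{j=1}^N[b_i-c_j]}{\prod_{j\ne i}[b_i-b_j]}=\Big[\sum b_i-\sum c_i\Big],$$
which is the residue theorem for $\prod_j[y-c_j]/[y-b_j]$ in the variable $v^{2y}$. For the $b$'s take the $\pm x_j$, and also $-\frac12$ if $n$ is even. For the $c$'s take $l_1-\frac12$, the $-\frac12\pm l_i$ with $i\ge2$, and also $0$ if $n$ is odd. Coinciding $b$'s are covered by continuity in $x$.

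Let $p(\lambda,\mu)$ be the squared cosine of the angle between the highest vector of $T_\lambda$ and the $U_{n-1}$-highest vector of $T_\mu\subset T_\lambda$. For $n=2$ put $p=1$. The claim yields
$$p(\lambda,\mu)=C_\lambda\,\psi(x)^2\,p(\mu,\lambda'),\tag{8}$$
with $C_\lambda>0$ independent of $\mu$.

### *A lattice and operators preserving it*

Let $\Lambda$ have the orthonormal basis $|s\rangle$, $s\in\{0,1\}^n$, and let $\Lambda^c$ be spanned by the strings with $c$ ones. Let $B_i$ interchange $s_i$ and $s_{i+1}$ if they differ, and act as zero otherwise. Put $K_i^{-1}=v^{s_i-s_{i+1}}$. This is the sum of the exterior powers for $U_v({\rm sl}_n)$, with $B_i=F_i+v^{-1}E_iK_i^{-1}$. By the coideal property ([14]; see [8, §2.3]), for every $U_n$-module $M$ the operators
$$B_i\otimes K_i^{-1}+1\otimes B_i\tag{9}$$
make $M\otimes\Lambda$ a $U_n$-module. Let $H_iy=my$, and display only the sites $i,i+1$. Then $y\otimes|00\rangle$ and $y\otimes|11\rangle$ have $H_i=m$, and
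$$y\otimes\big(|10\rangle\pm v^{\mp m}|01\rangle\big)\quad\text{has}\quad H_i=m\pm1.\tag{10}$$

If $\Omega=\mathbb Z$, let $M_0$ be the trivial module. Otherwise let $M_0=(\mathbb C^2)^{\otimes k}$ and $B_i=[\frac12]\Gamma_i$. Here, in terms of Pauli matrices, $\Gamma_{n+1-2a}={\sf z}_a$ and $\Gamma_{n-2a}={\sf x}_a{\sf x}_{a+1}$, with ${\sf x}_{k+1}=1$. Adjacent $\Gamma_i$ anticommute and the others commute, so (1) holds.

Let $\mathcal W$ be the $\mathcal O$-span of the standard basis of $M_0\otimes\Lambda\otimes\dots\otimes\Lambda$, with the standard bilinear form $(\,,)$. The $B_i$ are real symmetric and preserve $\mathcal W$. Exactly as in (4), on the span of the vectors (10) we have
$$f(H_i)=f^{(0)}(H_i)\otimes1+\big(2B_i-[2](B_i\otimes1)\big)\big(f^{(1)}(H_i)\otimes1\big).\tag{11}$$

We introduce three $\mathcal O$-valued functions $\sigma,g,X$ on $\Omega$, and write $\sigma_i,g_i,X_i$ for their values at $H_i$.

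* $\sigma(m)=\pm1$ and $\sigma(m+1)=-\sigma(m)$. Thus $\sigma^{(0)}=-\sigma$ and $\sigma^{(1)}=0$.
* $g$ is unit-valued and $g(m+1)={\rm i}\,v^{m+1/2}g(m)$. Thus $g^{(0)}=\frac{\rm i}2t(v-v^{-1})[m]g$ and $g^{(1)}=\frac{\rm i}2tg$. Similar formulas hold for $1/g$.
* In the regular case $X(m)=m$.

In the singular case put $\Psi(m)=({\rm i}v^m)^e+({\rm i}v^m)^{-e}$, which is a polynomial in $[m]$. Fix the sign of $\sigma$ by $\sigma(m)\equiv({\rm i}v^m)^e$, and put $X=(\sigma\Psi-2)/\varpi$. In the local parameter given by $t=t_0\exp(\hbar/2)$ we have $\sigma\Psi=2\cosh(em\hbar)$. So $X$ is even and
$$X(m)=c_0\hbar m^2+O(\hbar^2),\qquad c_0\ne0.\tag{12}$$
Also $\Psi^{(0)}=\frac12\{e\}\Psi$, and $\Psi^{(1)}$ is $v^e-v^{-e}$ times a polynomial in $[m]$ over $\mathcal O$. Since $q^e=-1$, both $X^{(0)}-X$ and $X^{(1)}$ are $\sigma$ times such polynomials.

By (11) and induction on the number of factors, $\sigma_i$, $g_i^{\pm1}$ and $X_i$ preserve $\mathcal W$. In the regular case this induction applies to all $\mathcal O$-valued functions. Let $A$ be the $\mathcal O$-algebra generated by the $B_i,\sigma_i,X_i$. It is closed under transposition.

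If $Y$ changes $H_i$ by $\pm1$, then (4) gives $\sigma_iY\sigma_i=-Y$ and
$$g_iYg_i^{-1}={\rm i}(tB_iY-t^{-1}YB_i),\qquad g_i^{-1}Yg_i={\rm i}(tYB_i-t^{-1}B_iY).\tag{13}$$
Hence $g_ig_j$ conjugates $B_i$ into $B_j$ when $|i-j|=1$. It follows that $\tau=g_{n-1}\cdots g_1$ conjugates $H_i$ into $H_{i-1}$ for $i\geq 2$, and that $g_jg_{j-1}g_{j+1}g_j$ interchanges $H_{j-1}$ and $H_{j+1}$. Let $\mathcal N$ be the group generated by the latter elements, for non-Cartan $j\ge2$, and by all the $\sigma_i$. It acts on weights through the whole Weyl group.

### *The functions $f_m$*

Put $\omega(m)=\prod\{c\}$, the product being over $c\in\Omega$ with $0<c<|m|$, and put $\omega(\lambda)=\prod_a\omega(\lambda_a)$. For each $m\in\Omega$ we construct a polynomial $f_m$ over $\mathcal O$ in the functions $[\,\cdot\,]$ and $X$ such that
$$f_m(m)\sim\omega(m),\qquad f_m(m')=0\quad\text{if } m'\ne m\text{ and }|m'|\le|m|.\tag{14}$$
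In the regular case take the product of the $X-m'$ over these $m'$.

In the singular case let $m=he+r\ge0$, with $h$ an integer and $0\le r<e$. Put $\varepsilon=1$ if $r>e/2$, and $\varepsilon=0$ otherwise. Then ${\rm ord}\,\omega(m)=h+\varepsilon$. The points $m'$ with $[m']\equiv[m]$ are $m_j=(-1)^j(m-je)$, $j\in\mathbb Z$, and
$$[m_j]-[m]=-je\hbar\,\{m\}/(q-q^{-1})+O(\hbar^2).$$
Among these, $f_m$ must vanish at $m_1,\dots,m_{2h+\varepsilon}$.

For $1\le j\le h$ choose $u_j$ so that
$$\varphi_j=X-X(m_j)+u_j([\,\cdot\,]-[m_j])$$
also vanishes at $m_{2h+1-j}$. If $r=e/2$, the two points coincide and we take $u_j=u=0$. Otherwise (12) gives $u_j\equiv u=-c_0(2r-e)(q-q^{-1})/\{m\}$. In both cases $\varphi_j(m)=c_0\hbar e^2j(2h+1-j)+O(\hbar^2)$, which has order $1$.

By the Chinese remainder theorem there is a polynomial $\Pi_m$ in $[\,\cdot\,]$ over $\mathcal O$ with two properties. It vanishes at the $m'$ with $|m'|\le m$ and $[m']\not\equiv[m]$. Its reduction is the idempotent of $\mathbb C[B]/(\Psi^2-4)$ belonging to the root $[m]$. Then
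$$f_m=\Pi_m\cdot([\,\cdot\,]-[m_{2h+1}])^\varepsilon\,\varphi_1\cdots\varphi_h$$
satisfies (14). For $m>0$ put $f_{-m}(m')=f_m(-m')$. Modulo $\varpi$ and $\Psi^2-4$,
$$f_m\equiv\Pi_m(B)\,b^\varepsilon(X+ub)^h,\qquad b=B-[m].\tag{15}$$
Both $[m]$ and $\{m\}$ change sign modulo $\varpi$ under $m\mapsto m-e$. Therefore lowering the exponent $h$ in (15) by $j\le h$ turns $f_m$ into $\pm f_{m_j}$, where $|m_j|=|m|-je$. By symmetry the analogous statement holds for negative $m$.

For a signature $\kappa$ of $U_p$ put $f_\kappa=\prod_af_{\kappa_a}(H_{p+1-2a})\in A$. By (14):

**(IV)** $f_\kappa$ acts on $U_p$-weight $\kappa$ by a scalar $\sim\omega(\kappa)$, and kills every other weight $\nu$ with $|\nu|\le|\kappa|$.

### *An integral basis*

Let $c_j(\lambda)=\#\{a:|\lambda_a|\ge j\}$ and $W[\lambda]=M_0\otimes\Lambda^{c_1}\otimes\Lambda^{c_2}\otimes\cdots$. Trailing factors $\Lambda^0$ are immaterial. By (10), the $j$-th factor changes at most $c_j$ components of a weight, each by $\pm1$. So all weights of $W[\lambda]$ satisfy $|\nu|\le|\lambda|$, and the vectors of weight $\lambda$ are exactly
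$$z_\lambda=y\otimes w_\lambda.$$
Here $y\in M_0$ has weight $0$ or $(\frac12,\dots,\frac12,\frac12{\rm sgn}\,\lambda_k)$. The $j$-th factor of $w_\lambda$ is a product of vectors from (10) on the $c_j$ pairs of sites $(n-1,n),(n-3,n-2),\dots$, with zeros elsewhere.

Take $y\ne0$ with rational coordinates. Then $z_\lambda$ is primitive and $(z_\lambda,z_\lambda)\sim\omega(\lambda)$. By (III), $V=U_nz_\lambda$ is a copy of $T_\lambda$. We claim that the vectors
$$b_\xi=f_{{\bf m}_2}f_{{\bf m}_3}\cdots f_{{\bf m}_{n-1}}z_\lambda\tag{16}$$
are linearly independent modulo $\varpi$. We use induction on $n$, keeping $M_0$ fixed and allowing any such $y$. The case $n=2$ is clear.

Suppose there is a relation. Among the second rows occurring in it, choose $\mu$ with $|\mu|$ minimal. Define $\phi:W[\lambda]\to W[\mu]$ as follows: in the $j$-th factor keep the strings with $s_n=c_j(\lambda)-c_j(\mu)\in\{0,1\}$, and erase $s_n$. This map commutes with $U_{n-1}$. By (IV), it kills the $b_\xi$ whose second row $\kappa$ has $|\kappa|>|\mu|$. For $|\kappa|=|\mu|$, using $(w_\kappa,w_\kappa)\sim\omega(\kappa)$, we get
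$$\phi(f_\kappa z_\lambda)\sim(\phi w_\lambda,w_\kappa)\;y'\otimes w_\kappa .$$
Here $y'=y$ in the integral case, and $y'=\prod_{a\le k'}\frac12(1\pm\Gamma_{n-2a})y$ in the half-integral case. The $2^{k'}$ terms of the last expression have distinct $U_n$-weights, so $y'\ne0$.

The scalar $(\phi w_\lambda,w_\kappa)$ is a unit. Indeed, in each factor the pairs of sites used by $w_\lambda$ and by $w_\kappa$ overlap in a chain, and each pair contains exactly one $1$. The value of $s_n$ therefore determines a unique common string, whose coefficients are $\pm$ powers of $t$.

If only $\kappa=\mu$ occurs, this contradicts the induction hypothesis. Otherwise $n-1$ is even, and the two possible $\kappa$ differ in the sign of the last component. They are separated by an involution of $W[\mu]$ that commutes with $U_{n-1}$, preserves the lattice, and acts on $y'\otimes w_\kappa$ by that sign. In the half-integral case it is $\Gamma_1\Gamma_3\cdots\Gamma_{n-2}$. In the integral case it interchanges $0$ and $1$ in the first factor $\Lambda$. The relation splits between the two eigenspaces, and we reach the same contradiction.

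There are $\dim V$ vectors (16). Hence they form an $\mathcal O$-basis of $\Delta=V\cap\mathcal W$, and $\Delta=Az_\lambda$. This is the required integral form.

### *The Gram determinant*

Put $\lambda^\circ=(\lambda_1,\dots,\lambda_{k'})$, $\omega_*=\omega(\lambda)/\omega(\lambda^\circ)$ and $\langle\,,\rangle=\omega_*^{-1}(\,,)$. By (14) and (II), the element $f^\circ=\prod_{a\le k'}f_{\lambda_a}(H_{n+1-2a})$ acts on $V$, up to a unit, by
$$f^\circ y=\langle y,z_\lambda\rangle z_\lambda.\tag{17}$$
Thus $\langle\Delta,z_\lambda\rangle\subset\mathcal O$. Since $\Delta=Az_\lambda$, the form $\langle\,,\rangle$ is $\mathcal O$-valued on $\Delta$.

Regard $\lambda^\circ$ as a signature of $U_{n-1}$. The operator $f_{\lambda^\circ}=\tau f^\circ\tau^{-1}$ is symmetric, so up to a unit it is $y\mapsto\langle y,z'\rangle z'$ with $z'=\tau z_\lambda$. By (16), $f_{\lambda^\circ}z_\lambda$ is primitive, so $\langle z_\lambda,z'\rangle$ is a unit. In particular the form is nonzero modulo $\varpi$. Moreover
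$$\omega(\lambda^\circ)^2p(\lambda,\lambda^\circ)\sim{\rm tr}(f^\circ f_{\lambda^\circ})\sim1.\tag{18}$$

Define
$$P_a=\#\{\alpha\in\Phi_n:(l,\alpha^\vee)>a\}+\#\{\beta\in\Phi_{n-1}:(x,\beta^\vee)\ge a\}-\#\{(i,j,\pm):|l_i\pm x_j|>a\},$$
$$P'_a=\eta\big(\#\{j:2|x_j|\ge a\}-\#\{i:2|l_i|>a\}\big).\tag{19}$$
We claim that
$$\omega(\lambda)\omega(\mu)p(\lambda,\mu)\sim\prod_{a\ge1}[a]^{P_a}\prod_{a\ge1,\ a/2\in\Omega}\{a/2\}^{P'_a}.\tag{20}$$
For $n=2$ both sides are $\omega(\lambda_1)$. In general, compare the exponents for $(\lambda,\mu)$ with those for $(\mu,\lambda')$. Up to terms independent of $\mu$, their differences are
$$\#\{\beta:(x,\beta^\vee)=a\}-\#\{(j,\pm):l_1\pm x_j>a\}\qquad\text{and}\qquad\eta\,\#\{j:2|x_j|=a\}.$$
These are the exponents of $[a]$ and $\{a/2\}$ in (7). By (8) and induction, (20) holds up to a factor depending only on $\lambda$.

To find this factor take $\mu=\lambda^\circ$, so that $x_j=l_j-\frac12$. The numbers $|l_i\pm x_j|-\frac12$ are then the $(l,\alpha^\vee)-1$ and $(x,\beta^\vee)$ for $\alpha,\beta>0$, together with $k'$ zeros. So all $P_a$ vanish, and the second product is $\omega_*$. This agrees with (18) and proves (20).

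Let $G(\lambda)=\det(b_\xi,b_{\xi'})$, and write $V=\bigoplus_{\kappa\prec\lambda}V_\kappa$ with $V_\kappa\cong T_\kappa$. By (IV), a vector $b_\xi$ with second row $\mu$ lies in $V_\mu+\sum_{|\kappa|>|\mu|}V_\kappa$. By this block triangularity, replacing each $b_\xi$ by its projection to $V_\mu$ does not change $G(\lambda)$. The projection of $f_\mu z_\lambda$ is a highest vector of $V_\mu$, of squared length $\sim\omega(\mu)\cdot\omega(\lambda)\omega(\mu)p(\lambda,\mu)$. Hence
$${\rm ord}\,G(\lambda)=\sum_{\mu\prec\lambda}\Big({\rm ord}\,G(\mu)+d(x)\sum_{j\geq 1}P_{je}+d(x)\sum_{j\geq 1\ \rm odd}P'_{je}\Big),\tag{21}$$
where the last sum is present only in the singular case.

By Proposition A of the Appendix, $J(\lambda)+d(l)\,{\rm ord}\,\omega_*$ satisfies the same recursion. For $n=2$ it equals ${\rm ord}\,\omega(\lambda_1)={\rm ord}\,G(\lambda)$. So the determinant of $\langle\,,\rangle$ on $\Delta$ has order $J(\lambda)$, and (a) is proved.

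### *Restriction from $A$ to $U'_q({\rm so}_n)$*

By (17), every nonzero $A$-submodule of $L$ contains $z_\lambda$. So $L$ is irreducible under $A$. The operators $g_i^{\pm1}$ act on $L$, because they preserve $\Delta$ and are symmetric.

Let $\mathcal U\subset{\rm End}\,L$ be the algebra generated by the $B_i$. By (13), it is normalized by the $g_i$ and $\sigma_i$. Put $\mathcal U_i=\mathcal U+\mathcal U\sigma_i$. Formula (4) shows that $[X_i,\mathcal U_i]\subset\mathcal U_i$. In the singular case this follows from the description of $X^{(0)}$ and $X^{(1)}$ above. In the regular case $X^{(0)}=X$ and $X^{(1)}=1/\{m\}$, and $q^m$ is determined by $\sigma(m)$ and the reduction of $[m]$. Indeed, $q^{m+m'}=-1$ is impossible when $m-m'$ is even.

The connected group $\exp(\mathbb CX_i)$ therefore normalizes $\mathcal U_i$ and preserves each isotypic component of the $\mathcal U_i$-socle of $L$. By averaging over $\{1,\sigma_i\}$, this socle equals the $\mathcal U$-socle. It is thus $A$-stable, and so it is all of $L$. We conclude:

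**(V)** $L$ is completely reducible under $\mathcal U$. A $\mathcal U$-isotypic component that is stable under all the $\sigma_i$ equals $L$.

For the second assertion, such a component is a sum of $\mathcal U_i$-isotypic components for each $i$, and so it is $A$-stable.

The radical of the reduced form is a proper submodule of $T_\lambda(q)$, and it vanishes exactly when $J(\lambda)=0$. It remains to prove (b), and to prove that $T_\lambda(q)$ is reducible when $\lambda$ is not restricted.

### *Regular case: root operators*

Here $L$ is an orthogonal sum of weight spaces. Its extremal weight spaces are one-dimensional, being the $\mathcal N$-translates of $\mathbb Cz_\lambda$.

Let $D=B_j$ with $j$ non-Cartan. Let $D^\pm$ be its parts that change $H_{j+1}$ by $\pm1$. For $j\geq 2$, a second sign records the change of $H_{j-1}$. On a vector with $H_{j+1}=m$ and $H_{j-1}=m'$,
$$\begin{aligned}\{m-1\}D^+D^-&=\{m+1\}D^-D^++[m],\\ \{m-1\}D^{+\pm}D^{-\pm}&=\{m+1\}D^{-\pm}D^{+\pm},\\ \{m-1\}\{m'\}D^{+-}D^{-+}&=\{m\}\{m'-1\}D^{-+}D^{+-}+[m-m']\big(1+(v-v^{-1})^2D^{--}D^{++}\big).\end{aligned}\tag{22}$$
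The first line is the $H_{j+1}$-preserving part of the relation (1) that is quadratic in $D$. The second is the part of the first that changes $H_{j-1}$ by $\pm2$. For the third, take the weight-preserving parts of the first line and of its analogue for $H_{j-1}$, eliminate $D^{++}D^{--}$, and divide by $[2]$ before reducing. The third line also holds with $m'$ and all second signs reversed.

Let $\alpha$ be a simple root and $N=(\lambda,\alpha^\vee)$. Let $E$ and $F$ be the parts of weight $\alpha$ and $-\alpha$ of the appropriate $D$. They are transposes of each other. If $\gamma\ne\alpha$ is a positive root, $\lambda-b\alpha+\gamma$ is not a weight.

Write $EF^bz_\lambda=\beta_bF^{b-1}z_\lambda$, and evaluate $m,m'$ on $F^bz_\lambda$. By the third line of (22), $\{m\}\{m'-1\}\beta_b$ increases by $[N-2b]$ when $b$ increases by $1$. For $\alpha=\epsilon_{k-1}+\epsilon_k$ replace $m'$ by $-m'$. For $\alpha=\epsilon_k$ use the first line and $\{m\}\{m+1\}\beta_b$. In all cases $\beta_b\sim[b][N-b+1]$, so $F^Nz_\lambda$ has squared length $\sim([N]!)^2$. Its weight is extremal, hence
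$$F^Nz_\lambda\ne0\text{ in }L\iff N<e.\tag{23}$$
In the regular case, $\lambda$ is restricted exactly when $N<e$ for all simple $\alpha$.

### *Regular case: $\lambda$ restricted*

Put $L^0=\mathcal Uz_\lambda$. Since $[m+1]\not\equiv[m-1]$, the Cartan generators separate the weight components of $B_jy$ for every weight vector $y$. So $F^Nz_\lambda\in L^0$. By (23), $L^0$ is stable under the elements of $\mathcal N$ that lift simple reflections, and hence under all of $\mathcal N$. Consequently each extremal vector generates $L^0$.

Let $\mathcal G$ be the group of maps $m\mapsto c+m$ with $q^c=1$ and $m\mapsto c-m$ with $q^c=-1$, where $c\in\mathbb Z$. It acts freely on $\Omega$, and its orbits are the fibres of $m\mapsto[m]$ modulo $\varpi$.

Let $\varphi\in{\rm End}_{\mathcal U}L$ and let $i$ be a Cartan index. Write $\varphi=\sum_{\gamma\in\mathcal G}\varphi_\gamma$, where $\varphi_\gamma$ sends each eigenspace $H_i=m$ to the eigenspace $H_i=\gamma(m)$. The points $\gamma(m\pm1)$ are pairwise distinct. So each $\varphi_\gamma$ commutes with $B_{i\pm1}$, and hence with $\mathcal U$. Repeating this for all Cartan indices, we may assume that $\varphi$ moves weights by a map $(\nu_a)\mapsto(c_a\pm\nu_a)$ in $\mathcal G^k$.

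If $\varphi L^0\ne0$, then $\varphi$ kills no extremal vector. Thus $\sum_a(c_a\pm\nu_a)^2\le(\lambda,\lambda)$ for every $\nu$ in the Weyl orbit of $\lambda$. Averaging over the orbit gives $c=0$. Then no reflection occurs, so $\varphi$ preserves weights and is a scalar on $L^0$.

Every $\mathcal U$-endomorphism of $L$ is therefore a scalar on $L^0$. By complete reducibility, $L^0$ is irreducible and is an isotypic component. It is stable under the $\sigma_i\in\mathcal N$, so $L^0=L$ by (V).

### *Regular case: $\lambda$ not restricted*

Choose $\alpha$ with $N\ge e$. By (23) and transposition, $E^N$ kills the nonzero weight space of weight $\lambda-N\alpha$. So there is $y\ne0$ in $L$, of weight $\lambda-b\alpha$ with $b\ge1$, such that $Ey=0$.

Let $\mathcal L_p$ be the algebra generated by $B_1,\dots,B_{p-1}$ and the weight projectors of $L$. For $p=n,n-2,\dots$ with $p\ge3$ we shall prove
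$$\mathcal L_py\subset\mathcal L_{p-2}y+(\text{eigenspaces of }H_{p-1}\text{ with eigenvalue smaller than that of }y).\tag{24}$$
Applying (24) successively shows that no weight of $\mathcal Uy$ exceeds $\lambda-b\alpha$ lexicographically. Then $z_\lambda\notin\mathcal Uy$, so $L$ and $T_\lambda(q)$ are reducible.

Put $\mathcal L=\mathcal L_{p-2}$, $Y_{p-2}=D=B_{p-2}$, and $Y_j=g_jY_{j+1}g_j^{-1}$ for $1\le j\le p-3$. By induction and (13), $Y_j$ is a polynomial in $B_j,\dots,B_{p-2}$ that is linear in each of them. Both $Y_j$ and $Y_{j+1}$ change $H_j$ by $\pm1$, and (13) expresses each as a $v$-commutator of the other with $B_j$.

Also $Y_j$ commutes with $B_i$ for $i\le p-3$, $i\ne j-1,j$. For $i>j$ this holds because $g_j\cdots g_{p-3}$ conjugates the commuting pair $B_{i-1},D$ into $B_i,Y_j$.

Let $Y_j^\pm$ be the parts of $Y_j$ that change $H_{p-1}$ by $\pm1$. The relations just found, together with (4), give
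$$\mathcal E:=\mathcal LD^+\mathcal L=\sum_j\mathcal LY_j^+,\qquad\mathcal F:=\mathcal LD^-\mathcal L=\sum_jY_j^-\mathcal L.$$
The components of $Y_j^+$ have positive roots as weights. A simple root occurs only for $j\ge p-3$, and there the components of $Y_j$ are those of $D$ times functions of the weight. Hence $\mathcal Ey=0$.

For $j<p-3$, the operator $Y_j^-$ is obtained from $Y^-_{p-3}$ by multiplying by generators $B_i$ with $i\le p-4$, which commute with $D^+$. So $\mathcal E\mathcal F$ is generated as an $\mathcal L$-bimodule by products of a component of $D^+$ and a component of $D^-$. By (22), $\mathcal E\mathcal F\subset\mathcal F\mathcal E+\mathcal L$. Therefore $\sum_{s\ge0}\mathcal F^s\mathcal Ly$ is $\mathcal L_p$-stable, which proves (24).

### *Singular case: $\lambda$ restricted*

On $L$ we now have $\sigma_i=\frac12\Psi(H_i)\in\mathcal U$. By (V), $L=L_0\otimes M$ with $\mathcal U={\rm End}\,L_0\otimes1$. Each $X_i$ is nilpotent by (12), and it induces a derivation of $\mathcal U$, which must be inner. Hence
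$$X_i=X_i'\otimes1+1\otimes X_i''$$
with unique nilpotent $X_i'$ and $X_i''$.

For Cartan indices, the operators $B_i,X'_i$ on $L_0$ commute with one another, and so do the $X_i''$ on $M$: their commutators are scalars of trace zero. The $g_j$ normalize $\mathcal U$, so they are tensor products of operators on $L_0$ and $M$. They therefore conjugate the $X_i'$ and the $X_i''$ in the same way as the $X_i$.

For $\kappa\in\Omega^k$, let $f_\kappa$ be the product of the polynomials (15) for $\kappa_1,\dots,\kappa_k$, evaluated at the Cartan pairs $(B_i,X_i)$. Define $f'_\kappa$ on $L_0$ in the same way from $(B_i,X_i')$. For $\nu\in\mathbb Z_{\ge0}^k$ put $X''^\nu=\prod_a(X''_{n+1-2a})^{\nu_a}$. Consider the lexicographic maxima
$$\hat\lambda=\max\{|\kappa|:f_\kappa\ne0\},\qquad\kappa^0=\max\{|\kappa|:f'_\kappa\ne0\},\qquad\nu^0=\max\{\nu:X''^\nu\ne0\}.$$
The three sets are finite, nonempty and stable under permutations. So the three maxima are weakly decreasing sequences of nonnegative numbers.

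The binomial formula and the observation after (15) give
$$f_\kappa=\sum_\nu n_\nu\,f'_{\kappa(\nu)}\otimes X''^\nu,\qquad|\kappa(\nu)|=|\kappa|-e\nu,$$
with nonzero integers $n_\nu$. If $|\kappa|>\kappa^0+e\nu^0$, all terms vanish. If $|\kappa|=\kappa^0+e\nu^0$, only the term $\nu=\nu^0$ can survive, and it does for suitable signs of the $\kappa_a$. Thus
$$\hat\lambda=\kappa^0+e\nu^0.\tag{25}$$

By (14), (II) and (17), the first $k'$ components of $\hat\lambda$ are $\lambda^\circ$. So $\hat\lambda=\lambda$ for odd $n$. For even $n$, conjugation by the $\sigma_j$ allows us to take $\kappa_a=\lambda_a$ for $a<k$. Then $f_\kappa=f_{\kappa_k}(\lambda_k)f^\circ$. By (12) and (15), this is nonzero exactly when $[\kappa_k]\equiv[\lambda_k]$ and $|\kappa_k|\le e/2$. So $\hat\lambda_k$ is the distance from $\lambda_k$ to $e\mathbb Z$.

Since $\lambda$ is restricted, we get $\hat\lambda_a-\hat\lambda_{a+1}<e$ for all $a<k$, and $\hat\lambda_k<e$. By (25), $\nu^0=0$. Then $X''_{n-1}=0$, and conjugation by $\tau$ shows that all the $X_i''$ vanish. Thus $A$ acts on $L$ through $\mathcal U$, and $L$ is irreducible.

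### *Singular case: $\lambda$ not restricted*

The inequalities defining restrictedness show that $\lambda=\kappa+e\zeta$, where $\kappa$ and $\zeta\ne0$ are signatures and the components of $\zeta$ lie in $\{0,\pm1\}$. Let $c$ be the number of nonzero components of $\zeta$.

Apply (10) $e$ times to obtain $w\in(\Lambda^c)^{\otimes e}$ such that $z_\kappa\otimes w$ has weight $\lambda$. By (III), this vector generates a copy $V'$ of $T_\lambda$. Let $s$ be the string with ones at the sites $n+1-2a$, $a\le c$, and put $y_0=|s\rangle^{\otimes e}$. Then $(w,y_0)=1$.

Let $Z$ be the irreducible $U_v({\rm sl}_n)$-module generated by the extremal vector $y_0$. We have $w\in Z$. Indeed, the part of $w$ on the $a$-th pair of sites is an eigenvector of $[\kappa_a]K^{-1}+B$ in $(\mathbb C^2)^{\otimes e}$, with eigenvalue $[\kappa_a\pm e]$. By (10), this eigenvalue does not occur in $(\mathbb C^2)^{\otimes(e-2)}$. So the eigenvector lies in the top $U_v({\rm sl}_2)$-component.

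The vector $B_iy_0$ is either zero, or primitive with squared length $\sim[e]\equiv0$. In the latter case it spans a weight space of $Z$, because its weight is Weyl-conjugate to the highest weight minus a simple root. Hence $(B_iy,y_0)=(y,B_iy_0)\equiv0$ for every $y\in Z$ with coordinates in $\mathcal O$.

By (9), the map $\pi=1\otimes(\,\cdot\,,y_0)$ satisfies $\pi B_i\equiv\pm B_i\pi$ on the integral form $V'\cap\mathcal W$. Its reduction is a nonzero map $T_\lambda(q)\to T_\kappa(q)$ whose kernel is a submodule. By Weyl's formula $\dim T_\kappa<\dim T_\lambda$, so the kernel is nonzero and $T_\lambda(q)$ is reducible. This proves (b) and (c). $\Box$

## 4. Summary and Outlook

The hypothesis $q^N\ne1$ in the irreducibility theorem of [5] has been replaced by an exact condition that can be checked by a finite computation. In the regular case, which includes all $q$ of odd order, $J(\lambda)$ is the dimension of the usual Jantzen sum [1],[2]. In the singular case both the sum and the restricted region change. The following examples come from evaluating (6).

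* For $n=3$, $T_\lambda(q)$ is irreducible exactly when $2\lambda_1<e$ in the regular case, and exactly when $\lambda_1<e$ in the singular case.
* For $n=4$, every restricted $\lambda$ gives an irreducible representation in the regular case. In the singular case a restricted $\lambda$ does so exactly when $2l_1\le e$, or $l_1+|l_2|=e$, or $2|l_2|\ge e$.
* For $n=5$ and $q$ of order $3$, exactly eight of the $T_\lambda(q)$ are irreducible. Their dimensions are $1,4,5,10,14,16,40,81$. The ninth restricted signature, $(2,1)$, has $J=10$.

We have not determined the composition factors of the reducible $T_\lambda(q)$, and we make no claim about unitarity or about the nonclassical representations of [6]. It is natural to ask whether, in the regular case, the modules $L$ always have the same characters as their Drinfeld–Jimbo counterparts.

## Appendix

Here we prove the two identities used to solve the recursion (21).

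**Proposition A.** *For $n\ge3$, every signature $\lambda$ and every integer $a\ge1$,*
$$S_a(l)=\sum_{\mu\prec\lambda}\big(S_a(x)-P_a\,d(x)\big),\qquad S'_a(l)=\sum_{\mu\prec\lambda}\big(S'_a(x)+P'_a\,d(x)\big),\tag{A.1}$$
*where $P_a,P'_a$ are given by (19), and $S_a,S_a',d$ on the right refer to ${\rm so}_{n-1}$.*

*Proof.* For real vectors $l,x$, let $\mathcal K=\mathcal K(l,x)$ be the determinant of the $k\times k$ matrix with entries
$$\tfrac12\big({\rm sgn}(l_i-x_j)+\eta\,{\rm sgn}(l_i+x_j)\big),\qquad j\le k',$$
completed for even $n$ by a last column of ones.

The function $\mathcal K$ is antisymmetric in the $l_i$ and in the $x_j$. Changing the sign of one $l_i$ multiplies it by $-\eta$, and changing the sign of one $x_j$ multiplies it by $\eta$. So it is antisymmetric under both Weyl groups. It vanishes if some $|x_j|$ exceeds all the $|l_i|$. On the coordinates of signatures it equals $1$ if $\mu\prec\lambda$, and $0$ otherwise; for even $n$, first add the last column to the others to see this.

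Let $W'$ be the Weyl group of ${\rm so}_{n-1}$. The branching rule and antisymmetry give
$$d(l)=|W'|^{-1}\sum_x\mathcal K(l,x)d(x)$$
for all $l\in(\Omega+\frac n2)^k$, where $x$ runs over $(\Omega+\frac{n-1}2)^{k'}$. Insert this on the left of (A.1). On the right, write $\sum_{\mu\prec\lambda}$ as $|W'|^{-1}\sum_x\mathcal K(l,x)$, and shift $x$ by $a\beta$ or $a\gamma$. The differences of the two sides become $|W'|^{-1}\sum_xd(x)F$ and $|W'|^{-1}\sum_xd(x)F'$, where
$$F=\sum_{(l,\alpha^\vee)>a}\big(\mathcal K(l-a\alpha,x)+\mathcal K\big)-\sum_{(x,\beta^\vee)>-a}\big(\mathcal K(l,x+a\beta)+\mathcal K\big)+(|\Phi_{n-1}|-N_a)\mathcal K,$$
$$F'=\sum_{2(l,\gamma)>a}\big(\mathcal K(l-a\gamma,x)+\eta\mathcal K\big)-\sum_{2(x,\gamma)>-a}\big(\mathcal K(l,x+a\gamma)-\eta\mathcal K\big)-2k'\eta\mathcal K,$$
and $N_a=\#\{(i,j,\pm):|l_i\pm x_j|>a\}$.

We show that $F=F'=0$ for all real $l,x$ and $a>0$ such that no $|l_i\pm x_j|$ equals $0$ or $a$. This includes our case, in which the $l_i\pm x_j$ lie in $\frac12+\mathbb Z$.

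By the reflection symmetries of $\mathcal K$, each bracket vanishes on the boundary of its summation condition. So $F$ and $F'$ are locally constant on this set, and we may take $l,x$ generic. For small $a$,
$$F=(|\Phi_n|-2kk')\mathcal K=0,\qquad F'=(k-k')(1+\eta)\mathcal K=0.$$
It remains to check that nothing jumps when $a$ increases through a value $|l_i\pm x_j|$. By signed permutations we may take this value to be $a=l_1-x_1$.

Let a hat denote omission of the first component, and let $\hat{\mathcal K}$ be the $(1,1)$ minor. Only the $(1,1)$ entries jump, each by $-1$, and only in the terms where $\alpha$, $\beta$ or $\gamma$ has first component $1$. In $F'$ the two possible jumps cancel, because $2l_1>a$ is equivalent to $2x_1>-a$.

In $F$, the number $N_a$ also drops by $1$. Write $x_1=y$ and $l_1=y+a$. The jump of $F$ vanishes if
$$\mathcal K(l,x)=\sum_{\substack{i\ge2,\ \pm\\ y\pm l_i>0}}\hat{\mathcal K}(\hat l\mp a\epsilon_i,\hat x)-\sum_{\substack{j\ge2,\ \pm\\ y+a\pm x_j>0}}\hat{\mathcal K}(\hat l,\hat x\pm a\epsilon_j)+\eta\,{\bf 1}_{2y+a>0}\,\hat{\mathcal K}(\hat l,\hat x).\tag{A.2}$$
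The last term comes from the short root $\epsilon_1$ of $\Phi_n$ or of $\Phi_{n-1}$.

Fix $a,\hat l,\hat x$ and let $y$ vary. Both sides of (A.2) are step functions that vanish for $y\ll0$. Expansion by cofactors shows that the left side jumps

* by $\eta\hat{\mathcal K}(\hat l,\hat x)$ at $2y+a=0$, from the entry $(1,1)$;
* by $\hat{\mathcal K}(\hat l+a\epsilon_i,\hat x)$ at $y=l_i$, from the entry $(i,1)$;
* by $-\hat{\mathcal K}(\hat l,\hat x-a\epsilon_j)$ at $y+a=x_j$, from the entry $(1,j)$.

The right side has the same jumps. The points $y=-l_i$ and $y+a=-x_j$ follow by sign changes, and there are no other jumps. This proves (A.2), and with it (A.1). $\Box$

## Bibliography

1. J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003, Chapter II.8.
2. H. H. Andersen and U. Kulkarni, *Sum formulas for reductive algebraic groups*, arXiv:math/0612768.
3. G. Lusztig, *Modular representations and quantum groups*, Contemp. Math. **82** (1989), 59–77.
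4. A. M. Gavrilik and A. U. Klimyk, *$q$-Deformed orthogonal and pseudo-orthogonal algebras and their representations*, Lett. Math. Phys. **21** (1991), 215–220.
5. A. M. Gavrilik and N. Z. Iorgov, *$q$-Deformed algebras $U_q({\rm so}_n)$ and their representations*, arXiv:q-alg/9709036.
6. N. Z. Iorgov and A. U. Klimyk, *Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q({\rm so}_n)$*, Int. J. Math. Math. Sci. (2005), no. 2, 225–262.
7. H. Wenzl, *On representations of $U'_q{\rm so}_n$*, arXiv:1805.06268.
8. H. Watanabe, *Classical weight modules over $\imath$quantum groups*, arXiv:1912.11157.
9. H. Watanabe, *Based modules over the $\imath$quantum group of type AI*, Math. Z. **303** (2023).
10. M. Havlíček and S. Pošta, *On the classification of irreducible finite-dimensional representations of $U'_q({\rm so}_3)$ algebra*, J. Math. Phys. **42** (2001), 472–500.
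11. N. Z. Iorgov and A. U. Klimyk, *The nonstandard deformation $U'_q({\rm so}_n)$ for $q$ a root of unity*, arXiv:math/0007105.
12. H. Bao and T. Sale, *Quantum symmetric pairs at roots of 1*, arXiv:1910.04393.
13. J. Song and W. Zhang, *Representations of quantum symmetric pairs at roots of unity*, arXiv:2601.19670.
14. M. Noumi, *Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces*, Adv. Math. **123** (1996), 16–77.
15. A. Sartori and D. Tubbenhauer, *Webs and $q$-Howe dualities in types BCD*, Trans. Amer. Math. Soc. **371** (2019), 7387–7431.
16. H. Bao and W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque **402** (2018).
17. A. I. Molev and E. Ragoucy, *Symmetries and invariants of twisted quantum algebras and associated Poisson algebras*, Rev. Math. Phys. **20** (2008), 173–198.
18. B. Elias, *Light ladders and clasp conjectures*, arXiv:1510.06840.
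19. G. D. James and G. E. Murphy, *The determinant of the Gram matrix for a Specht module*, J. Algebra **59** (1979), 222–235.
20. C. De Concini and V. G. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. **92** (1990), 471–506.
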